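\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medbreak}

\begin{document}
\title{\bf Universality of Hardy spaces on plane domains\\ and of graphs of Carleson embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it We construct a plane domain $\Omega$ such that, for every $1\le p<\infty$, the Hardy space $H^p(\Omega)$ contains an almost isometric, almost contractively complemented copy of every $\ell^p$-sum of finite dimensional subspaces of $L^p$. For $p\ne2$, this space is not isomorphic to the Hardy space of the disk, has no unconditional basis and admits no Riesz projection. For $p>2$, it carries an absolutely summing operator which does not factor through $L^1$. On the disk itself, the graph of a Carleson embedding can contain uniformly complemented copies of all finite dimensional subspaces of $L^p$. Both results come from a universality theorem for weighted spaces of polynomials in one complex variable.}

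\section{Introduction}

Let $\D$ be the unit disk, $\T$ the unit circle, $\lambda$ its normalized Haar measure and $\Ch$ the Riemann sphere. Throughout, $1\le p<\infty$. Given a domain $\Omega\subset\Ch$ with a base point $z_0$, the Hardy space $H^p(\Omega)$ consists of the holomorphic functions $f$ such that $|f|^p$ has a harmonic majorant. Its norm is
$$\|f\|_p=u_f(z_0)^{1/p},$$
where $u_f$ is the least such majorant. Composition with a universal covering map embeds $H^p(\Omega)$ isometrically in $H^p=H^p(\D)$, hence in $L^p$. When $\Omega$ is bounded by finitely many disjoint analytic Jordan curves, $\|f\|_p$ is the norm of the boundary function in $L^p(\omega)$, where $\omega$ is harmonic measure at $z_0$. We refer to \cite{Ru,Fi} for these facts.

A positive measure $\mu$ on $\Omega$ defines the Carleson embedding $J_\mu\colon f\mapsto f$, from $H^p(\Omega)$ to $L^p(\mu)$. An operator $u$ on a Banach space $X$ is $r$-summing if
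$$\sum_j\|ux_j\|^r\le C^r\sup_{\|x^*\|\le1}\sum_j|x^*(x_j)|^r$$
for all finite families $(x_j)$; the best $C$ is $\pi_r(u)$.

Lef\`evre and Rodr\'\i guez-Piazza \cite{LR} described the $r$-summing Carleson embeddings of $H^p(\D)$ for all $p>1$ and $r\ge1$, completing work begun by Shapiro and Taylor \cite{ST}. Their proofs use two structural properties of $H^p$. The Riesz projection lets them replace $H^p$ by $L^p$. The unconditional Littlewood--Paley decomposition lets them pass to diagonal operators. Reduction to diagonal operators also underlies the later results for Bergman and Fock spaces \cite{HJLL,FHWZ,CHW}. So one would like to know whether such structure is a general feature of function theory in one variable. Finitely many holes do no harm.

\begin{theorem}[\cite{Ru,Bo,Ma}]
Let $\Omega$ be bounded by finitely many disjoint analytic Jordan curves. Then $H^p(\Omega)$ is isomorphic to $H^p(\D)$ and has an unconditional basis. If $p>1$, it is complemented in $L^p(\omega)$ and isomorphic to $L^p$.
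\end{theorem}

For infinitely connected domains, much of classical function theory is available in the class introduced by Widom \cite{Wi,Ha}. Jones and Marshall \cite{JM} constructed projections onto bounded automorphic functions under an interpolation hypothesis on the critical points of the Green function. We know of no published answer to the following question.

\medskip
{\bf Problem:}

{\sl Is $H^p(\Omega)$ isomorphic to $H^p(\D)$ for every bounded plane domain? If not, which Banach spaces can be complemented in it?}
\medskip

We show that the first answer is negative for every $p\neq2$, and we answer the second question completely for finite dimensional spaces. The only restriction is the obvious one, namely to be a subspace of $L^p$.

Section 2 contains the statements. In Section 3 we represent a weighted space of polynomials by residues on a cluster of small holes. Section 4 is the heart of the paper: a tree of such clusters allows us to adjoin an arbitrary vector to the space. We iterate this in Section 5. Sections 6 and 7 transfer the result to harmonic measure, and Section 8 gives applications.

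We first fix some terminology. We say that $E$ is {\it $C$-complemented} in $X$ if there are operators $J\colon E\to X$ and $P\colon X\to E$ with $PJ=\Id$ and $\|J\|\,\|P\|\le C$. For a finite set $T$, the space $\ell^p(T)$ is $\C^T$ with counting measure, and $\dist$ is the distance for $\|\cdot\|_\infty$. Projections will be produced by the following elementary remark.

\begin{lemma}\label{perturb}
Let $Y\subset\ell^p(T)$ be a subspace and $X$ a normed space. Suppose that $J\colon Y\to X$ and $A\colon X\to\ell^p(T)$ have norm at most $1+\eps$, and that
$$\|AJy-y\|_\infty\le\eps\|y\|_p\quad(y\in Y),\qquad \dist(Af,Y)\le\eps\|f\|\quad(f\in X).$$
If $\eps$ is small in terms of $|T|$, then $J$ has a left inverse $P$, vanishing on $\ker A$, with $\|P\|\le1+C\eps$. Here $C$ depends only on $|T|$.
\end{lemma}

{\bf Proof.} Let $\Pi$ be the orthogonal projection of $\C^T$ onto $Y$. Both $\Pi A-A$ and $\Pi AJ-\Id$ have norm $O(\eps)$. Take $P=(\Pi AJ)^{-1}\Pi A$.\cqfd

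\section{The main results}

\begin{theorem}\label{main}
There is a domain $\Omega\ni0$, obtained by removing from $\D$ a sequence of disjoint closed disks accumulating only at $1$, with the following property. For every $1\le p<\infty$, every sequence $(E_k)$ of finite dimensional subspaces of $L^p$ and every $\eps>0$, the space $\big(\bigoplus_kE_k\big)_{\ell^p}$ is $(1+\eps)$-complemented in $H^p(\Omega)$, normed at the base point $0$.
\end{theorem}

The same phenomenon occurs on the disk, if one looks at the graph of a Carleson embedding. For a positive measure $\mu$ on $\D$, put
$${\cal G}^p_\mu=H^p\cap L^p(\mu),\qquad \|f\|^p_{{\cal G}^p_\mu}=\int_\T|f|^p\,d\lambda+\int_\D|f|^p\,d\mu .$$
We do not assume that $J_\mu$ is bounded.

\begin{theorem}\label{graph}
For every $1\le p<\infty$ there is a finite discrete measure $\mu$ on $\D$ such that every finite dimensional subspace of $L^p$ is $(1+\eps)$-complemented in ${\cal G}^p_\mu$, for every $\eps>0$. The same holds for the closure of the analytic polynomials in $L^p(\lambda+\mu)$.
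\end{theorem}

Both theorems rest on a finite dimensional statement.

\begin{definition}
Let $S$ be a finite set. A subspace $Z\subset\C^S$ is a {\rm polynomial space} if there are distinct points $z_s\in\C$, nonzero weights $w_s\in\C$ and an integer $0\le n\le|S|$ such that
\begin{equation}\label{defZ}
Z=\big\{(w_sq(z_s))_{s\in S}\ \big|\ q\in\C[z],\ \deg q<n\big\}.
\end{equation}
\end{definition}

For $n=0$ this means $Z=\{0\}$. The class is stable under multiplication of the coordinates by nonzero scalars.

\begin{theorem}\label{poly}
Let $Y$ be a subspace of $\ell^p(T)$, with $T$ finite, and let $\eps>0$. There are a polynomial space $Z\subset\ell^p(S)$ and operators $J\colon Y\to Z$, $P\colon Z\to Y$, each of norm at most $1+\eps$, with $PJ=\Id$.
\end{theorem}

Let us make some remarks.
\begin{enumerate}[i)]
\item Since $H^p(\Omega)$ and ${\cal G}^p_\mu$ embed isometrically in $L^p$, no other finite dimensional spaces could appear in Theorems~\ref{main} and \ref{graph}.
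\item One domain serves for all $p$. It can be chosen in Widom's class (Section 8).
\item Polynomial spaces are very special subspaces of $\C^S$, and the copy of $Y$ in Theorem~\ref{poly} is not found by selecting coordinates. Each coordinate of $Y$ is repeated a great many times, and the projection averages over the repetitions.
\end{enumerate}

\begin{corol}\label{cor}
Let $\Omega$ be the domain of Theorem~\ref{main}, and let $p\ne2$.
\begin{enumerate}[(a)]
\item $H^p(\Omega)$ is not isomorphic to a complemented subspace of a Banach lattice. In particular it has no unconditional basis, it is not isomorphic to $H^p(\D)$, and no copy of it in an $L^p$-space is complemented.
\item If $p>2$, there is a $1$-summing operator from $H^p(\Omega)$ to $\ell^2$ which factors through no $L^1$-space.
\item $H^p(\Omega)$ fails the uniform approximation property.
\end{enumerate}
\end{corol}

\section{The case of one cluster}

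In this section we fix a polynomial space $Z$, with its representation \eqref{defZ}. Constants $C$ depend only on these data. Put
$$K=|S|-n,\quad Q(z)=\prod_{s\in S}(z-z_s),\quad b_s=\frac1{w_sQ'(z_s)},\quad m_k(x)=\sum_{s\in S}b_sx_sz_s^k .$$
For small $t\in(0,1)$, the closed disks $\overline D(z_s,t|b_s|)$ are disjoint. Their union $\Delta$ is called the {\it cluster}. Its boundary circles are parametrized by $\gamma_s(\xi)=z_s+tb_s\xi$, $\xi\in\T$. Let $\sigma$ be the sum of their normalized arc length measures. For $x\in\C^S$ and $f\in L^1(\sigma)$, define
$$h_x(z)=\sum_{s\in S}\frac{tb_sx_s}{z-z_s},\qquad (\res f)_s=\int_\T f(\gamma_s(\xi))\,\xi\,d\lambda(\xi).$$
Near infinity we have the geometrically convergent expansion
\begin{equation}\label{laurent}
h_x(z)=t\sum_{k\ge0}m_k(x)z^{-k-1}.
\end{equation}

Part (a) of the next lemma is the classical parity check description of generalized Reed--Solomon codes. It says that membership in $Z$ can be read from the decay of $h_x$ at infinity.

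\begin{lemma}\label{cluster}
Let $t$ be small, $x\in\C^S$ and $f\in L^1(\sigma)$.
\begin{enumerate}[(a)]
\item $x\in Z$ if and only if $m_k(x)=0$ for $0\le k<K$. Consequently $\dist(x,Z)\le C\sum_{k<K}|m_k(x)|$. If $x\in Z$, then $|h_x(z)|\le C|z|^{-K-1}\|x\|_\infty$ for $|z|\ge C$.
\item $|h_x(\gamma_s(\xi))-x_s\overline\xi|\le Ct\|x\|_\infty$. Moreover $\res h_x=x$ and $\|\res f\|_p\le\|f\|_{L^p(\sigma)}$.
\item For $0\le k<K$,
$$\Big|t\,m_k(\res f)-\frac1{2\pi i}\int_{\partial\Delta}z^kf(z)\,dz\Big|\le Ct^2\|f\|_{L^1(\sigma)}.$$
\end{enumerate}
\end{lemma}

{\bf Proof.} (a) Comparing residues gives $h_x=tq/Q$, where $q$ is the polynomial of degree less than $|S|$ with $w_sq(z_s)=x_s$. Thus $x\in Z$ if and only if $\deg q<n$, that is, $h_x=O(|z|^{-K-1})$. Now use \eqref{laurent}.

(b) On the circle $\gamma_s$, the term of index $s$ in $h_x$ equals $x_s\overline\xi$. The other terms are $O(t)\|x\|_\infty$ and are holomorphic inside this circle. The last assertion is H\"older's inequality.

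(c) The integral term equals $\sum_stb_s\int_\T(z_s+tb_s\xi)^kf(\gamma_s(\xi))\,\xi\,d\lambda(\xi)$, and $(z_s+tb_s\xi)^k=z_s^k+O(t)$.\cqfd

\section{Toolbox: how to adjoin a vector}

Near the cluster, the function $c+h_x$ takes the values $c+x_s$, approximately. We want to force $x\in Z$ while leaving the constant $c$ free. To do so, we surround the cluster by a large ring of tiny copies of itself, and we repeat the operation many times. The far fields of the successive clusters add up along each branch, essentially as a martingale. If that martingale stays bounded for a long time, its increments must be very small on average. By Lemma~\ref{cluster}(a), this forces the averaged residues to lie close to $Z$.

\subsection{A stopped random walk}

Keep $Z$ and $t$ fixed. Let $R$ be a large integer, and put
$$M=2K+2,\qquad N=R^{2K+1},\qquad L=\sqrt{2MN}.$$
Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on the $M$-th roots of unity. For $1\le j<M$, the sums $W^j_i=\xi_1^j+\dots+\xi_i^j$ form a martingale. Let $\tau$ be the first $i$ such that $\max_j|W^j_i|\ge L$ or $i=N$. Since $\E|W_\tau^j|^2=\E\tau\le N$, we have $\Prob(\tau<N)\le MN/L^2=1/2$. Hence
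\begin{equation}\label{walk}
N/2\le\E\tau\le N,\qquad |W_i^j|\le L+1\quad\hbox{for }i\le\tau .
\end{equation}

Write $v_i$ for the word $\xi_1\cdots\xi_i$. Let $V$ be the finite set of words which can occur as $v_i$ with $i<\tau$; it contains the empty word. Let $\Lambda$ be the set of possible values of $v_\tau$, and $\pi$ the law of $v_\tau$. On $V$ we use the probability $\alpha$ given by
$$\int_Vg\,d\alpha=\frac1{\E\tau}\,\E\sum_{i<\tau}g(v_i).$$
Given $y_\emptyset\in\C$ and vectors $x_v\in\C^S$ for $v\in V$, we define numbers $y_v$, for $v\in V\cup\Lambda$, by
\begin{equation}\label{recur}
y_{v\zeta}=y_v+h_{x_v}(R\zeta)\qquad(v\in V,\ \zeta^M=1).
\end{equation}
We also put
$$\overline x=\int_Vx_v\,d\alpha,\qquad B=\int_V\|x_v\|_\infty\,d\alpha,\qquad B'=\int_\Lambda|y_v|\,d\pi .$$

\begin{lemma}\label{mart}
With constants depending on $Z$ and $t$, but not on $R$:
\begin{enumerate}[(a)]
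\item If all the $x_v$ equal the same $x\in Z$, then $|y_v-y_\emptyset|\le CR^{-1/2}\|x\|_\infty$ for all $v\in V\cup\Lambda$.
\item In general,
$$\int_V|y_v|\,d\alpha\le2B'+CB/R,\qquad \dist(\overline x,Z)\le CR^{-1/2}(B+B').$$
\end{enumerate}
\end{lemma}

{\bf Proof.} For $0\le j<M$, let $d_j(x)=M^{-1}\sum_{\zeta^M=1}h_x(R\zeta)\zeta^j$, so that $h_x(R\zeta)=\sum_jd_j(x)\zeta^{-j}$. By \eqref{laurent},
\begin{equation}\label{fourier}
|d_0(x)|\le CR^{-M}\|x\|_\infty,\qquad |d_{k+1}(x)-t\,m_k(x)R^{-k-1}|\le CR^{-M}\|x\|_\infty
\end{equation}
for $0\le k\le M-2$.

(a) For $i\le\tau$ we have
$$y_{v_i}-y_\emptyset=i\,d_0(x)+\sum_{j=1}^{M-1}d_j(x)\overline{W_i^j}.$$
Since $x\in Z$, each $d_j(x)$ is $O(R^{-K-1})\|x\|_\infty$. We conclude by \eqref{walk} and \eqref{fourier}, because $NR^{-M}=1/R$ and $LR^{-K-1}=\sqrt{2M/R}$.

(b) Put $D=\sum_{i<\tau}|d_0(x_{v_i})|$. Then $\E D\le CNR^{-M}B=CB/R$. The process
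$$\widetilde y_i=y_{v_i}-\sum_{l<i}d_0(x_{v_l}),$$
stopped at $\tau$, is a martingale, and $|\widetilde y_i-y_{v_i}|\le D$ for $i\le\tau$. Therefore $\E|\widetilde y_\tau|\le B'+\E D$ and, for each $i$,
$$\E\big(|y_{v_i}|{\bf 1}_{i<\tau}\big)\le\E|\widetilde y_\tau|+\E D\le B'+2\E D.$$
Summing over $i<N$ and dividing by $\E\tau\ge N/2$ gives the first inequality.

Now let $1\le j<M$. On $\{i<\tau\}$, the conditional expectation of $(\widetilde y_{i+1}-\widetilde y_i)(W^j_{i+1}-W^j_i)$, given $\xi_1,\dots,\xi_i$, is $d_j(x_{v_i})$. Since both processes are martingales and $W_0^j=0$,
$$\E\big(\widetilde y_\tau W^j_\tau\big)=\E\sum_{i<\tau}d_j(x_{v_i})=(\E\tau)\,d_j(\overline x).$$
By \eqref{walk}, it follows that
$$|d_j(\overline x)|\le\frac{2(L+1)}N(B'+\E D)\le CR^{-K-1/2}(B+B').$$
Together with \eqref{fourier}, this gives $|m_k(\overline x)|\le CR^{-1/2}(B+B')$ for $k<K$. Lemma~\ref{cluster}(a) ends the proof.\cqfd

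\subsection{Placing the tree in the plane}

For a function $f$ on $(V\times S)\cup\Lambda$, we write
$$\overline f(s)=\int_Vf(v,s)\,d\alpha(v),\qquad [f]=\int_\Lambda|f|\,d\pi+\int_V\max_s|f(v,s)|\,d\alpha(v).$$
As in $\overline x$, the bar here denotes an average.

\begin{proposition}\label{adjoin}
Let $Z\subset\C^S$ be a polynomial space, let $e\in\C^S$ have no zero coordinate, and let $\eta>0$. There are finite probability spaces $(V,\alpha)$ and $(\Lambda,\pi)$ without null points, a polynomial space $Z'\subset\C^{(V\times S)\cup\Lambda}$ and a linear map $I\colon\C\times Z\to Z'$ such that:
\begin{enumerate}[(a)]
\item The function $I(c,x)$ differs by at most $\eta\|x\|_\infty$ from $ce_s+x_s$ at each point $(v,s)$, and from $c$ at each point of $\Lambda$.
\item For every $f\in Z'$ there are $c\in\C$ and $x\in Z$ with
$$|c|\le2\int_\Lambda|f|\,d\pi+\eta[f],\qquad \|\overline f-ce-x\|_\infty\le\eta[f].$$
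\end{enumerate}
\end{proposition}

It will matter that the factor $2$ does not depend on $Z$.

\medskip
{\bf Proof.} We may assume $e=(1,\dots,1)$. Indeed, the general case follows by applying this one to $\{(x_s/e_s)\,|\,x\in Z\}$, with a smaller $\eta$, and then multiplying the coordinate $(v,s)$ by $e_s$.

We choose three parameters, in the order $t$, $R$, $\delta$. Below, $C$ depends only on $Z$. Let $t$ be small. Take $R$ so large that $\Delta\subset D(0,R/2)$ and that the error coefficients in Lemma~\ref{mart}, of order $R^{-1/2}$ and $R^{-1}$, are all at most $t$. This fixes $(V,\alpha)$ and $(\Lambda,\pi)$. For $\delta>0$, define affine maps by
$$\phi_\emptyset(z)=z,\qquad\phi_{v\zeta}(z)=\phi_v(R\zeta+\delta z).$$

{\bf Claim.} {\sl Let $v\ne w$ belong to $V\cup\Lambda$. As $\delta\to0$, uniformly for $|z|\le R/2$, the point $\phi_w^{-1}\phi_v(z)$ tends to $R\zeta$ if $v$ begins with $w\zeta$. It tends to $\infty$ if $v$ does not begin with $w$.}

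\smallskip
The first case is immediate. In the second, let $u$ be the longest common prefix of $v$ and $w$, and let $\zeta$ be the next letter of $w$. Then $\phi_u^{-1}\phi_v(z)$ tends either to $z$ or to some $R\zeta'$ with $\zeta'\ne\zeta$. On the other hand, $\phi_u^{-1}\phi_w(z')=R\zeta+O(\delta)+\delta^lz'$ with $l\ge1$, where the $O(\delta)$ term does not depend on $z'$. The claim follows.

\smallskip
In particular, for small $\delta$ the disks $\phi_v(D(0,R/2))$ are pairwise disjoint. Consider the rational functions
$$F=y_\emptyset+\sum_{v\in V}h_{x_v}\circ\phi_v^{-1},\qquad y_\emptyset\in\C,\quad x_v\in\C^S.$$
They are exactly the quotients of the polynomials of degree at most $|V||S|$ by $\prod_{v,s}(z-\phi_v(z_s))$. We sample them by setting
$$f(v,s)=F\big(\phi_v(\gamma_s(1))\big)\quad(v\in V,\ s\in S),\qquad f(v)=F(\phi_v(0))\quad(v\in\Lambda).$$
The sampling points are distinct and none of them is a pole. Hence these functions $f$ form a polynomial space $Z'$.

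Define $y_v$ by \eqref{recur}. The differences $f(v,s)-y_v-h_{x_v}(\gamma_s(1))$ for $v\in V$, and $f(v)-y_v$ for $v\in\Lambda$, are linear forms in $(x_w)_{w\in V}$. By the claim, their coefficients tend to $0$ with $\delta$. Since $B$ is a norm on the finite dimensional space of families $(x_w)$, we can fix $\delta$ so that all these forms are bounded by $tB$. Lemma~\ref{cluster}(b) then gives
\begin{equation}\label{sample}
|f(v,s)-y_v-x_v(s)|\le Ct\|x_v\|_\infty+tB\ \ (v\in V),\qquad|f(v)-y_v|\le tB\ \ (v\in\Lambda).
\end{equation}

Let $I(c,x)$ be the element of $Z'$ obtained from $y_\emptyset=c$ and $x_v=x$ for all $v$. By \eqref{sample} and Lemma~\ref{mart}(a), assertion (a) holds with $Ct$ in place of $\eta$.

For an arbitrary $f\in Z'$, \eqref{sample} and Lemma~\ref{mart}(b) give successively
$$B'\le\int_\Lambda|f|\,d\pi+tB,\qquad\int_V|y_v|\,d\alpha\le2\int_\Lambda|f|\,d\pi+3tB,\qquad B\le2[f]+CtB.$$
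For small $t$, we deduce $B\le4[f]$. Put $c=\int_Vy_v\,d\alpha$, and let $x$ be a point of $Z$ nearest to $\overline x$. Then $|c|\le2\int_\Lambda|f|\,d\pi+12t[f]$, and
$$\|\overline f-ce-x\|_\infty\le CtB+t(B+B')\le Ct[f].$$
It remains to take $t$ small enough in terms of $Z$ and $\eta$.\cqfd

\section{Consequences for polynomial spaces and Carleson embeddings}

\subsection{Every subspace has a polynomial model}

Let $Y$ be a subspace of $\C^T$. We add a point $*$ to $T$, and we put $y(*)=0$ for all $y\in\C^T$.

\begin{definition}
An {\rm $\eps$-model} of $Y$ consists of a polynomial space $Z\subset\C^S$, a partition $(S_i)_{i\in T\cup\{*\}}$ of $S$, a measure $a$ on $S$ without null points such that $a(S_i)=1$ for all $i$, and a linear map $J\colon Y\to Z$, satisfying
\begin{align}
|Jy(s)-y(i)|&\le\eps\|y\|_\infty&&(y\in Y,\ i\in T\cup\{*\},\ s\in S_i),\label{M1}\\
\dist(Az,Y)&\le\eps\|z\|_{L^1(a)}&&(z\in Z).\label{M2}
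\end{align}
Here $A\colon\C^S\to\C^T$ is the averaging operator $Az(i)=\int_{S_i}z\,da$.
\end{definition}

\begin{theorem}\label{model}
Every subspace of $\C^T$ has an $\eps$-model, for every $\eps>0$.
\end{theorem}

{\bf Proof.} We use induction on the dimension. For $Y=\{0\}$, take $S=T\cup\{*\}$ and $Z=\{0\}$.

Let $Y=Y_0\oplus\C u$, and assume the result for $Y_0$. In this proof $C$ depends only on $T$, $Y_0$ and $u$. For $y=y_0+cu$, we have $\|y_0\|_\infty+|c|\le C\|y\|_\infty$.

Fix $\theta\in(0,1)$ and a $\theta^2$-model $(Z,(S_i),a,J)$ of $Y_0$. Choose $e\in\C^S$, with no zero coordinate, such that $|e_s-u(i)|\le\theta^2$ for $s\in S_i$ and $i\in T\cup\{*\}$. Apply Proposition~\ref{adjoin} with $\eta$ so small that
\begin{equation}\label{eta}
\eta\Big(\frac2\theta+\frac2{\min_sa(\{s\})}\Big)\le\theta .
\end{equation}
For $f\in Z'$, let $f^\theta$ be equal to $f$ on $V\times S$ and to $\theta f$ on $\Lambda$. The functions $f^\theta$ form a polynomial space. We equip it with the following data:
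\begin{itemize}
\item $S'_i=V\times S_i$, with the measure $a'=\alpha\otimes a$, for $i\in T$;
\item $S'_*=(V\times S_*)\cup\Lambda$, with the measure $a'=\frac12\alpha\otimes a+\frac12\pi$;
\item $J'(y_0+cu)=I(c,Jy_0)^\theta$.
\end{itemize}
We show that this is a $C\theta$-model of $Y$.

We have $\eta\le\theta$ and $\|Jy_0\|_\infty\le2\|y_0\|_\infty$. On $V\times S_i$, the function $J'y$ differs from $y(i)$ by at most $\theta^2|c|+(\theta^2+2\eta)\|y_0\|_\infty$. On $\Lambda$, it is bounded by $\theta(|c|+2\eta\|y_0\|_\infty)$. So \eqref{M1} holds with $C\theta$.

Now let $f\in Z'$ with $\|f^\theta\|_{L^1(a')}\le1$. Then
$$\int_\Lambda|f|\,d\pi\le\frac2\theta,\qquad\|\overline f\|_{L^1(a)}\le\|f\|_{L^1(\alpha\otimes a)}\le2,$$
and $\eta[f]\le\theta$ by \eqref{eta}. Proposition~\ref{adjoin}(b) provides $c\in\C$ and $x\in Z$ with
$$|c|\le5/\theta,\qquad\|\overline f-ce-x\|_\infty\le\theta .$$
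Since $a(S)=|T|+1$ and $\|e\|_\infty\le\|u\|_\infty+1$, we get $\|x\|_{L^1(a)}\le C/\theta$. Hence $\dist(Ax,Y_0)\le\theta^2\cdot C/\theta$. The new averaging operator sends $f^\theta$ to $A\overline f$, and
$$\|A\overline f-cu-Ax\|_\infty\le\theta+\theta^2|c|\le6\theta .$$
Thus $\dist(A\overline f,Y)\le C\theta$, which is \eqref{M2}.\cqfd

{\bf Proof of Theorem~\ref{poly}.} Take an $\eps$-model of $Y$, with $\eps$ small, and give $Z$ the norm of $L^p(a)$. By \eqref{M1}, $\|J\|\le1+(|T|+1)\eps$ and $\|AJy-y\|_\infty\le\eps\|y\|_p$. By H\"older's inequality, $\|Az\|_p\le\|z\|_{L^p(a)}$ and $\|z\|_{L^1(a)}\le(|T|+1)\|z\|_{L^p(a)}$. So Lemma~\ref{perturb} applies. Finally, multiplying the coordinate $s$ by $a(\{s\})^{1/p}$ maps $Z$ isometrically onto a polynomial space in $\ell^p(S)$.\cqfd

\subsection{The graph of a Carleson embedding}

Call $Y\subset\C^d$ {\it rational} if it has a basis with coordinates in $\mathbb Q+i\mathbb Q$. There are countably many rational subspaces. Every finite dimensional subspace of $L^p$ is $(1+\eps)$-isomorphic to one of them, equipped with the $\ell^p$-norm.

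\medskip
{\bf Proof of Theorem~\ref{graph}.} First consider one polynomial space \eqref{defZ}. Each $x\in Z$ comes from a unique polynomial $q$ of degree less than $n$. For large $R$, put $\rho=R^{n-1/2}$ and
$$\nu=\sum_s\rho^p|w_s|^p\,\delta_{z_s/R},\qquad Jx(z)=\rho^{-1}q(Rz),\qquad Af=\big(\rho\,w_sf(z_s/R)\big)_s .$$
Then $AJ=\Id$, $\|Af\|_p=\|f\|_{L^p(\nu)}$ and $\|Jx\|_{H^p}\le CR^{-1/2}\|x\|_p$. For $|z|\le1/2$, a function $f\in H^p$ differs from its Taylor polynomial of degree less than $n$ by at most $2|z|^n\|f\|_{H^p}$. Hence $\dist(Af,Z)\le CR^{-1/2}\|f\|_{H^p}$, and Lemma~\ref{perturb} applies to $X={\cal G}^p_\nu$.

List the rational subspaces as $(Y_k)_{k\ge1}$, each one infinitely often. By the above and Theorem~\ref{poly}, there are finitely supported measures $\nu_k$ and operators $J_k\colon Y_k\to{\cal G}^p_{\nu_k}$, with left inverses $P_k$, such that $\|J_k\|,\|P_k\|\le1+1/k$. The range of $J_k$ consists of polynomials.

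For $0<r<1$, let $\varphi_r(z)=(z-r)/(1-rz)$. The map $U_rf=(\varphi_r')^{1/p}f\circ\varphi_r$ is an isometry of $H^p$ onto itself. It also maps ${\cal G}^p_{\nu_k}$ isometrically onto ${\cal G}^p_{\nu_{k,r}}$, where
$$\nu_{k,r}=\sum_z\nu_k(\{z\})\,|(\varphi_r^{-1})'(z)|\,\delta_{\varphi_r^{-1}(z)} .$$
As $r\to1$, the mass of $\nu_{k,r}$ tends to $0$, and $U_rJ_ky\to0$ pointwise on $\D$, uniformly for $\|y\|_p\le1$. For fixed $r$, these functions are bounded. We can therefore choose $r_k$ inductively so that $\mu_k=\nu_{k,r_k}$ has mass at most $2^{-k}$ and
$$\int|U_{r_j}J_jy|^p\,d\mu_k\le2^{-j-k}\|y\|_p^p\qquad(j\ne k,\ y\in Y_j).$$
Put $\mu=\sum_k\mu_k$. The operators $U_{r_k}J_k\colon Y_k\to{\cal G}^p_\mu$ and $P_kU_{r_k}^{-1}\colon{\cal G}^p_\mu\to Y_k$ have norms at most $1+o(1)$, and their product is the identity of $Y_k$. The last assertion of the theorem follows because the functions $U_{r_k}J_ky$ are uniform limits of polynomials on $\overline\D$.\cqfd

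\section{The finitely connected case}

In a Hardy space the weights are no longer at our disposal, since they are given by harmonic measure. We will make the harmonic measure of the cluster extremely small by enclosing it in a screen of many small holes. Such screening is a classical effect in potential theory; see \cite{RT}.

\subsection{Two lemmas on harmonic measure}

If $\Delta$ is a finite union of disjoint closed disks, we write $g_\Delta$ for the Green function of $\Ch\setminus\Delta$ with pole at $\infty$, and $\omega_\Delta$ for harmonic measure at $\infty$. Recall that, on an isolated analytic boundary curve, the density of harmonic measure is $1/2\pi$ times the inner normal derivative of the Green function.

\begin{lemma}\label{harnack}
Given such a set $\Delta$ and $\eta>0$, the following holds for all large $L$. Let $D$ be a domain with $D\cap D(0,L)=D(0,L)\setminus\Delta$. Let $\omega$ be its harmonic measure at a point outside $\overline D(0,L)$, and $\kappa=\omega(\partial\Delta)$. Then
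$$(1+\eta)^{-1}\kappa\,\omega_\Delta\le\omega\le(1+\eta)\kappa\,\omega_\Delta\qquad\hbox{on }\partial\Delta .$$
\end{lemma}

{\bf Proof.} Consider the positive harmonic functions on $D(0,L)\setminus\Delta$. As $L\to\infty$, the ratio of their maximum to their minimum on $\{|z|=\sqrt L\}$ tends to $1$ uniformly. Otherwise, rescaling and Harnack's principle would yield a nonconstant positive harmonic function on $\C\setminus\{0\}$.

Apply this to $g_\Delta$ and to the Green function $g$ of $D$. For some $c>0$ we get $cg_\Delta\le g\le(1+\eta)cg_\Delta$ on that circle. Both functions vanish on $\partial\Delta$, so these inequalities hold inside the circle, and then for the normal derivatives on $\partial\Delta$. Integration gives $c\le\kappa\le(1+\eta)c$, and the lemma follows.\cqfd

\begin{lemma}\label{equi}
For the cluster $\Delta$ of Section 3, the density of $\omega_\Delta$ with respect to $\sigma$ tends uniformly to $1/|S|$ as $t\to0$.
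\end{lemma}

{\bf Proof.} The function $g_\Delta(z)-|S|^{-1}\log(|Q(z)|/t)$ is harmonic on $\Ch\setminus\Delta$. It is bounded on $\partial\Delta$ independently of $t$, hence everywhere. Fix $r>0$ such that the disks $\overline D(z_s,r)$ are disjoint. On $|z-z_s|=r$ we get
$$g_\Delta(z)=\frac{1+o(1)}{|S|}\log\frac{|z-z_s|}{t|b_s|}.$$
By the maximum principle, the same estimate holds for $t|b_s|<|z-z_s|<r$. Take normal derivatives on the inner circle.\cqfd

\subsection{Screening the cluster}

\begin{proposition}\label{screen}
Let $Z\subset\ell^p(S)$ be a polynomial space and $\eps>0$. There are a domain $G$ with base point $\infty$, bounded by finitely many disjoint analytic Jordan curves, and operators $J\colon Z\to H^p(G)$, $P\colon H^p(G)\to Z$, each of norm at most $1+\eps$, such that $PJ=\Id$ and $P1=0$. The functions $Jx$ are continuous on $\overline G$ and vanish at $\infty$.
\end{proposition}

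{\bf Proof.} After a translation, one of the points $z_s$ is $0$. Let $\eta\in(0,1)$. We fix a small $t$, and then let $R\to\infty$. Put
$$m=\big\lceil R^{(K+1/2)p}\big\rceil,\qquad u(z)=(z/R)^m,\qquad\Gamma=\{z\,|\ |u(z)-1|\le1/2\}.$$
The screen $\Gamma$ consists of $m$ disjoint closed Jordan regions with analytic boundaries, contained in $\{R/2\le|z|\le3R/2\}$. Let $G=\Ch\setminus(\Delta\cup\Gamma)$, let $\omega$ be its harmonic measure at $\infty$, and put
$$\kappa=\omega(\partial\Delta),\qquad\beta=(\kappa/|S|)^{1/p}.$$

{\sl Step 1: harmonic measure on the cluster.} The function $\Phi=\log|(4u-3)/(2u)|$ is harmonic near $\overline G$. It vanishes on $\partial\Gamma$, equals $\log2$ at $\infty$, and equals $(1+o(1))\,m\log R$ on $\partial\Delta$. Since $\Phi(\infty)=\int\Phi\,d\omega$, we get $\kappa\sim\log2/(m\log R)$. Therefore
\begin{equation}\label{window}
\beta R^K\longrightarrow0\qquad\hbox{and}\qquad\beta R^{K+1}\longrightarrow\infty .
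\end{equation}
By Lemmas~\ref{harnack} and \ref{equi}, if $t$ is small and $R$ is then large,
\begin{equation}\label{onDelta}
(1+\eta)^{-1}\beta^p\sigma\le\omega\le(1+\eta)\beta^p\sigma\qquad\hbox{on }\partial\Delta .
\end{equation}

{\sl Step 2: harmonic measure on the screen.} Let $\omega^z$ be the harmonic measure of $\Ch\setminus\Gamma$ at $z$. The measures $\omega^0$ and $\omega^\infty$ are invariant under the rotation of order $m$. Their images by $u$ are the harmonic measures of $\{|u-1|>1/2\}$ at $0$ and at $\infty$. The formula for the Poisson kernel thus gives
$$\omega^0\le3\,\omega^\infty,\qquad d\omega^\infty=\frac{|du|}{\pi m}=\frac{|u|\,|dz|}{\pi|z|}\ge\frac{|dz|}{3\pi R}.$$
For large $R$ we have $\Delta\subset D(0,R/4)$, so $\omega^z\le3\omega^0$ for $z\in\Delta$, by Harnack's inequality in $D(0,R/2)$. On $\partial\Gamma$, therefore,
$$\omega^\infty=\omega+\int_{\partial\Delta}\omega^z\,d\omega(z)\le\omega+9\kappa\,\omega^\infty .$$
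Since $\kappa\to0$, we obtain for large $R$
\begin{equation}\label{onGamma}
|dz|\le6\pi R\,d\omega\qquad\hbox{on }\partial\Gamma .
\end{equation}

{\sl Step 3: the operators.} Put $Jx=h_x/\beta$ for $x\in Z$, and $Af=\beta\res f$ for $f\in H^p(G)$. Then $AJ=\Id$ and $A1=0$. By \eqref{onDelta} and Lemma~\ref{cluster}(b), $\|A\|\le1+\eta$. Estimating $h_x$ on $\partial\Delta$ by Lemma~\ref{cluster}(b) and on $\partial\Gamma$ by Lemma~\ref{cluster}(a), we find
\begin{equation}\label{normJ}
\|J\|\le(1+\eta)(1+Ct)+\frac C{\beta R^{K+1}},
\end{equation}
where $C$ depends only on $Z$.

Let $f\in H^p(G)$ and $k<K$. Harnack's inequality in $\{|z|>3R/2\}$, applied to the majorant $u_f$, gives $|f|\le7\|f\|_p$ on $|z|=2R$. By Cauchy's theorem and \eqref{onGamma},
$$\Big|\int_{\partial\Delta}z^kf\,dz\Big|=\Big|\int_{|z|=2R}z^kf\,dz-\int_{\partial\Gamma}z^kf\,dz\Big|\le CR^K\|f\|_p .$$
Also $\beta\|f\|_{L^1(\sigma)}\le C\|f\|_p$ by \eqref{onDelta}. Parts (a) and (c) of Lemma~\ref{cluster} now give
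\begin{equation}\label{distA}
\dist(Af,Z)\le C\big(t^{-1}\beta R^K+t\big)\|f\|_p .
\end{equation}
Take $\eta$ small, then $t$ small, then $R$ large. In view of \eqref{window}, \eqref{normJ} and \eqref{distA}, Lemma~\ref{perturb} provides $P$.\cqfd

\section{The infinitely connected case}

We now prove Theorem~\ref{main}.

\medskip
{\sl A countable family of pieces.} Fix a rational subspace $Y$, an integer $j\ge1$ and an exponent $p_0$. Theorem~\ref{poly} and Proposition~\ref{screen} give a domain $G$ and operators $J\colon Y\to H^{p_0}(G)$, $P\colon H^{p_0}(G)\to Y$, of norms less than $1+1/j$, with $PJ=\Id$ and $P1=0$. By Koebe's theorem on circle domains, we may assume that $G=\Ch\setminus\Delta$, where $\Delta\subset\D$ is a finite union of disjoint closed disks. The base point is still $\infty$, and the functions $Jy$ are still continuous on $\overline G$ and vanish at $\infty$.

Now give $Y$ the $\ell^p$-norm, with $p\ge p_0$. The norm of $J\colon Y\to H^p(G)$ is continuous in $p$. The norm of $P$ does not increase, because $\|y\|_p\le\|y\|_{p_0}$ and $\|f\|_{p_0}\le\|f\|_p$. So the same piece works on an interval $[p_0,p_1)$. Countably many of these intervals cover $[1,\infty)$, by the Lindel\"of property of the Sorgenfrey line.

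We thus obtain a sequence $(Y_n,\Delta_n,J_n,P_n)_{n\ge1}$, in which we repeat each piece infinitely often, with this property: for every $p$, every $\eps>0$ and every rational $Y$, there are infinitely many $n$ such that $Y_n=Y$ and $\|J_n\|,\|P_n\|\le1+\eps$ for the exponent $p$.

\medskip
{\sl The domain.} Let $c_n=1-2^{-n}$ and $r_n=2^{-n-3}$. The disks $\overline D(c_n,2r_n)$ are disjoint and lie in $\D\setminus\{0\}$. For numbers $L_n\ge4$ to be chosen, put
$$\psi_n(z)=c_n+\frac{r_n}{L_n}z,\qquad\Omega=\D\setminus\bigcup_n\psi_n(\Delta_n).$$
Let $\omega$ and $g$ be the harmonic measure and the Green function of $\Omega$ at $0$. Write $\Sigma_n=\psi_n(\partial\Delta_n)$ and $\kappa_n=\omega(\Sigma_n)$. We use two standard facts. First, $\|f\|_p=\|f\|_{L^p(\omega)}$ if $f$ is holomorphic on $\Omega$ and continuous on $\overline\Omega$. Second, every $f\in H^p(\Omega)$ has boundary values on each $\Sigma_n$ and, by Fatou's lemma,
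\begin{equation}\label{fatou}
\sum_n\int_{\Sigma_n}|f|^p\,d\omega\le\|f\|_p^p .
\end{equation}

The domain $\Omega$ contains the fixed domain $\D\setminus\bigcup_n\overline D(c_n,r_n/4)$. Harnack's inequality there, and monotonicity of Green functions, give constants $B_n\ge1$, independent of $p$ and of all the $L_k$, such that
$$|f(z)|\le B_n\|f\|_p\quad\hbox{and}\quad g(z)\ge1/B_n\qquad\hbox{for }|z-c_n|=r_n,\ f\in H^p(\Omega).$$
Comparing $g\circ\psi_n$ with $g_{\Delta_n}$ on $D(0,L_n)\setminus\Delta_n$, we get
$$\kappa_n^{-1}\le B_n\max_{|z|=L_n}g_{\Delta_n}(z)=O(\log L_n)\qquad(L_n\to\infty).$$
By this and Lemma~\ref{harnack}, we can fix each $L_n$, independently of the others, so large that
\begin{equation}\label{choice1}
(1+2^{-n})^{-1}\kappa_n\,\omega_{\Delta_n}\le\omega\circ\psi_n\le(1+2^{-n})\kappa_n\,\omega_{\Delta_n}\quad\hbox{on }\partial\Delta_n,
\end{equation}
\begin{equation}\label{choice2}
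\frac{\sup|J_ny|}{\kappa_nL_n}\le2^{-n}\|y\|_\infty\quad(y\in Y_n),\qquad\frac{B_n}{L_n-1}\le2^{-n}.
\end{equation}
This defines $\Omega$.

\medskip
{\sl The embedding.} Fix $p$, $\eps$ and $(E_k)$. Choose distinct indices $n_k$ such that $Y_{n_k}$ is $(1+\eps)$-isomorphic to $E_k$, that $\|J_{n_k}\|,\|P_{n_k}\|\le1+\eps$, and that $\sum_k2^{-n_k}\le\eps$. From now on $n$ runs over these indices. Put
$$\widetilde J_ny=\kappa_n^{-1/p}\,(J_ny)\circ\psi_n^{-1}.$$
By \eqref{choice1}, the norm of this function in $L^p(\Sigma_n,\omega)$ is at most $(1+\eps)^2\|y\|_p$. The rest of $\partial\Omega$ lies outside $D(c_n,r_n)$. There, $|\widetilde J_ny|\le2^{-n}\|y\|_p$, by the Schwarz lemma at $\infty$ and \eqref{choice2}. Hence, for finite sums,
$$\Big\|\sum_n\widetilde J_ny_n\Big\|_p\le\big((1+\eps)^2+\eps\big)\Big(\sum_n\|y_n\|_p^p\Big)^{1/p},$$
and we obtain an operator $\widetilde J\colon(\bigoplus Y_n)_{\ell^p}\to H^p(\Omega)$.

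\medskip
{\sl The projection.} Let $f\in H^p(\Omega)$. On $D(0,L_n)\setminus\Delta_n$, write $f\circ\psi_n=f_n+u_n$, where $u_n$ is the Cauchy integral of $f\circ\psi_n$ over $|z|=L_n$. Then $f_n$ extends to a function of $H^p(\Ch\setminus\Delta_n)$ vanishing at $\infty$. By \eqref{choice2}, $|u_n-u_n(0)|\le2^{-n}\|f\|_p$ on $\D$. Put
$$\widetilde P_nf=\kappa_n^{1/p}P_nf_n=\kappa_n^{1/p}P_n\big(f_n+u_n(0)\big).$$
By \eqref{choice1}, and since $\kappa_n\le1$,
$$\|\widetilde P_nf\|_p\le(1+\eps)\Big[(1+\eps)\Big(\int_{\Sigma_n}|f|^p\,d\omega\Big)^{1/p}+2^{-n}\|f\|_p\Big].$$
By \eqref{fatou}, the operator $\widetilde P=(\widetilde P_n)_n$ maps $H^p(\Omega)$ into $(\bigoplus Y_n)_{\ell^p}$, with norm at most $(1+\eps)(1+2\eps)$.

If $f=\widetilde J_ny$, then $u_n=0$ and $\widetilde P_nf=y$. If $f=\widetilde J_ly$ with $l\ne n$, then $f$ is holomorphic near $\overline D(c_n,r_n)$, so $f_n=0$. Thus $\widetilde P\widetilde J=\Id$. Since $\eps$ is arbitrary, Theorem~\ref{main} is proved.\cqfd

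\section{Applications, examples and remarks}

{\bf Proof of Corollary~\ref{cor}.} We begin with (b). If it failed, the closed graph theorem would give $\gamma_1(u)\le C\pi_1(u)$ for all $1$-summing $u\colon H^p(\Omega)\to\ell^2$, where $\gamma_1$ is the norm of factorization through $L^1$-spaces. By Theorem~\ref{main}, the same inequality, with constant $2C$, would hold on every finite dimensional subspace of $L^p$. Figiel and Johnson \cite{FJ} showed that no such inequality holds when $p>2$. We recall a short argument.

Give $\C^N$ the normalized counting measure. By Kashin's theorem \cite{Ka}, there is a subspace $E$ of dimension at least $N/2$ on which $\|x\|_2\lesssim\|x\|_1$. Let $u$ be the identity from $(E,\|\cdot\|_p)$ to $(E,\|\cdot\|_2)$. Since $\|x\|_\infty\le N^{1/p}\|x\|_p$, we have $\pi_1(u)\lesssim N^{1/p}$. Let $(e_i)$ be an orthonormal basis of $E$, so that $\sum|e_i|^2\le N$ pointwise. If $u=BA$ is a factorization through $L^1$, Khintchine's inequalities give
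$$\frac N2\le\sum_i\langle BAe_i,e_i\rangle\le\|B\|\Big\|\Big(\sum_i|Ae_i|^2\Big)^{1/2}\Big\|_1\lesssim\|A\|\|B\|\,\E\Big\|\sum_i\pm e_i\Big\|_p\lesssim\|A\|\|B\|\sqrt N .$$
So $\gamma_1(u)/\pi_1(u)\gtrsim N^{1/2-1/p}$, which is unbounded. This proves (b).

(a) A complemented subspace of a Banach lattice has local unconditional structure, and by the Gordon--Lewis theorem its $1$-summing operators into $\ell^2$ factor through $L^1$ (see \cite[Ch.~17]{DJT}). For $p>2$, the assertion thus follows from (b).

For $1\le p<2$, the space $L^p$ has a subspace $X$ without local unconditional structure \cite{Ke,Bz}. If $H^p(\Omega)$ were complemented in a Banach lattice, the identities of all finite dimensional subspaces of $X$ would factor uniformly through this lattice. Then $X$ would have local unconditional structure, a contradiction. The remaining assertions follow, since $H^p(\D)$ has an unconditional basis.

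(c) For $1<r<\infty$, $r\ne2$, the space $\ell^r$ has a subspace without the approximation property (Davie, Figiel, Szankowski; see \cite{LT}). Taking $r=p$, or $r=3/2$ when $p=1$, we get a reflexive subspace $X$ of $L^p$ without this property. Let $(E_k)$ be increasing finite dimensional subspaces with dense union in $X$. Let $J_k,P_k$ be uniformly bounded operators given for them by Theorem~\ref{main}. Along a free ultrafilter, the $J_k$ define an embedding of $X$ into an ultrapower of $H^p(\Omega)$. The map $(f_k)\mapsto\hbox{weak-}\lim P_kf_k$ is a left inverse. So this ultrapower fails the approximation property, and $H^p(\Omega)$ fails the uniform one \cite{He}.\cqfd

This proof used only finite dimensional complemented subspaces. It therefore applies also to the two spaces of Theorem~\ref{graph}. We end with some remarks.

\begin{enumerate}[i)]
\item {\bf Automorphic functions.} A covering map $\varphi\colon\D\to\Omega$ identifies $H^p(\Omega)$, through $f\mapsto f\circ\varphi$, with the functions of $H^p(\D)$ invariant under a Fuchsian group. By Corollary~\ref{cor}(a), this space of common fixed points of composition operators is uncomplemented in $H^p(\D)$ for every $p\ne2$.

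\item {\bf Infinite dimensional subspaces.} For $1<p<\infty$, a subspace of $\ell^p$ with a finite dimensional decomposition is isomorphic to an $\ell^p$-sum of some of its finite dimensional subspaces \cite{JZ}. Every such space is thus isomorphic to a complemented subspace of $H^p(\Omega)$.

\item {\bf Widom's condition.} This condition requires $\int_0^\infty b(s)\,ds<\infty$, where $b(s)$ is the first Betti number of $\{g>s\}$. It holds if the $L_n$ are large enough. Extend $g$ by $0$ outside $\Omega$. By the minimum principle, every component of $\{g\le s\}$ contains a component of $\Ch\setminus\Omega$. Let $k_n$ be the number of disks in $\Delta_n$, and $s_n$ the maximum of $g$ on $\psi_n(\overline\D)$. For $s\ge s_n$, the $k_n$ holes of $\psi_n(\Delta_n)$ lie in a single component. Since $g(z)\le\log(1/|z|)$ on $\D$, they lie in the unbounded component for $s\ge C2^{-n}$. Hence
$$\int_0^\infty b(s)\,ds\le\sum_n\big(k_ns_n+C2^{-n}\big).$$
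Comparison with $g_{\Delta_n}$ gives $s_n=O(1/\log L_n)$, uniformly in the other $L_k$. So we can also require $k_ns_n\le2^{-n}$.

\item {\bf Open questions.} The structure used in \cite{LR} is absent from $H^p(\Omega)$, but this does not disprove the analogues of the results obtained there. For instance, we do not know whether, for $p>2$, a $p$-summing Carleson embedding is order bounded on every plane domain, as it is on the disk \cite{ST}. Nor do we know whether $H^p(\Omega)$ always has the approximation property.
\end{enumerate}

\end{document}
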